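# Strongly exponential lower bounds for substructural, linear and fuzzy Frege systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct theorems of the full Lambek calculus FL, of length O(n), whose Frege and extended Frege proofs need 2^{Ω(n)} lines in every logic between FL and classical affine linear logic. This determines the worst-case proof complexity of FL, FL_e, FL_w, FL_ew and MALL up to the constant in the exponent. Using theorems of FL_e, we prove the same lower bound for the fuzzy logics MTL, IMTL, SMTL, ΠMTL, UL and IUL, for the relevance logic R, and for linear logic with contraction. The proof is a counting argument on residuated lattices and uses no circuit lower bound.

## 1. Introduction

The length of a formula or proof is its number of symbols, with each variable counting as one symbol. Proofs are dag-like. LL is classical linear logic with exponentials, and LLW and LLC are its extensions by weakening and by contraction. See [4, 13] for the other logics.

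### Previous results

Hrubeš [7] proved an exponential lower bound for intuitionistic extended Frege (EF). Jeřábek [10] extended it to superintuitionistic logics of infinite branching. The best substructural results I know of are the following.

* Jalali [8] transferred these bounds to every logic between FL and a superintuitionistic logic of infinite branching. The bound stated there is 2^{Ω(m^{1/4})} for formulas of length Θ(m³).
* Akbar Tabatabai and Jalali [2] proved an exponential lower bound on the *size* of LLW-proofs of FL_e-theorems. They ask for a lower bound on the *number of lines*. They also leave open four separations between classical linear calculi with cut [2, Table 1].
* Akbar Tabatabai [1] proved exponential separations between EF systems for *intuitionistic* linear logics with structural rules.

These bounds come from monotone Boolean circuit complexity. For formulas of length ℓ they have the form 2^{Ω(ℓ^γ)} with γ < 1. They do not cover logics with prelinearity, such as MTL. In particular, Jalali's theorem does not apply, because intuitionistic logic with prelinearity has finite branching.

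### New results

**Theorem A.** There are explicit formulas ψ_n ∈ FL and φ_n ∈ FL_e of length O(n), for all perfect squares n ≥ 4, with the following property. Suppose that either

* **(a)** θ_n = ψ_n and FL ⊆ L ⊆ LLW + (p² → p³), or
* **(b)** θ_n = φ_n, FL_e ⊆ L, and L is contained in one of IMTL + (p² → p³), IUL + (p → p²), ΠMTL, LLC.

Then, in any Frege or EF system for L, every proof of θ_n has 2^{Ω(n)} lines, and some proof has size 2^{O(n)}. Hence θ_n needs size 2^{Ω(n)} in every proof system that proves it and is polynomially simulated by L-EF.

Part (a) answers the question of [2] about lines. Part (b) covers MTL, IMTL, SMTL, ΠMTL, UL, IUL, R and FL_ec. To my knowledge, no superpolynomial Frege lower bound was known for any of these six fuzzy logics. Replacing p² → p³ by p → p² in the extension of LLW or IMTL gives classical logic.

**Theorem B (optimality).** Let L be CFL_e, CFL_ew, MALL, or FL_S with S ⊆ {e, i, o}. Among the theorems of L of length at most ℓ, the worst-case minimal proof size and the worst-case minimal number of lines are both 2^{Θ(ℓ)}. This holds for Frege, for EF, and for the sequent calculus with cut.

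**Theorem C (separations).** There are FL_e-theorems of length O(n) with FL_ec-proofs of size O(n) that need 2^{Ω(n)} lines in LLW. There are also FL_e-theorems of length O(n) with FL_ew-proofs of size O(n) that need 2^{Ω(n)} lines in LLC.

Theorem C settles the four entries marked as open in [2, Table 1].

I do not improve the exponent throughout the range of [8]. The logics not covered here include intuitionistic logic, logics with divisibility, Visser's basic logic, and the noncommutative logics DFL and FL_c.

### Method

We define exponentially many slightly incorrect evaluations, each of which falsifies the hard formula. A proof must contain, for each evaluation, an inference at which it fails. The evaluations all agree modulo a congruence, and this will imply that one inference can serve only an exponentially small fraction of them.

Locally correct evaluations are a familiar approach to Frege lower bounds [12]. The counting is in the spirit of monotone arithmetic circuit bounds [11], and the use of expanders follows [14, 3]. Conuclei, rotations and reflections are standard constructions [4, 9, 5].

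## 2. The general theorem

Formulas use ∧, ∨, fusion (written as a product), the two divisions, 1 and 0. In the linear setting they may also use ⊥, ⊤ and !. We write α → β for α\β. Iterated operations have an arbitrary fixed order and bracketing. Empty products are 1, and empty lists of conjuncts are omitted.

An *algebra* is a commutative residuated lattice, possibly with further operations. Thus it is a lattice and a commutative monoid, and

xz ≤ y ⇔ z ≤ x → y.

Both divisions are interpreted by →. An element x is *true* if x ≥ 1. An algebra is

* a *chain* if it is totally ordered;
* *integral* if 1 is its greatest element;
* *2-potent* if x² = x³;
* *square-increasing* if x ≤ x²;
* *involutive* if (x → 0) → 0 = x.

An *exponential* on a finite algebra is an operation

!x = max{z ∈ Z : z ≤ x},

where Z is a totally ordered set of idempotents with least element ⊥ and greatest element 1. Such a Z is closed under multiplication. It follows that ! validates dereliction, weakening, contraction and promotion.

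We use four classes of algebras:

* 𝒦₀: finite, integral, 2-potent, involutive algebras with an exponential.
* 𝒦₁: the chains in 𝒦₀.
* 𝒦₂: finite, square-increasing, 2-potent, involutive chains with an exponential.
* 𝒦₃: integral chains with least element 0 in which every nonzero element is cancellable. These are the ΠMTL-chains.

The *size* of a rule α₁, …, α_j / α is the number of distinct subformulas in it. Axioms are rules with j = 0. A rule is *sound* in an algebra if every valuation that makes its premises true makes its conclusion true.

A *(𝒦, k)-derivation* is a sequence of formulas, each obtained from earlier ones by a substitution instance of a rule that has size at most k and is sound in every member of 𝒦. The substituted formulas may be arbitrarily long.

Fix a simple graph G = (V, E) with n ≥ 3 vertices. Let w(G) be the minimum, over J ⊆ V with n/3 < |J| ≤ 2n/3, of the number of edges with exactly one end in J. The formulas ψ_G and φ_G are defined in Section 3.

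**Theorem 1.** Every (𝒦₀, k)-derivation of ψ_G, and every (𝒦_i, k)-derivation of φ_G for i = 1, 2, 3, has at least

$$2^{\,w(G)-k}$$

lines. For i ≤ 2, this remains true if "involutive" in the definition of 𝒦_i is replaced by "0 = 1" or by "0 = ⊥".

For expanders, the bound therefore stays 2^{Ω(n)} even if *all* sound rules of size up to a small constant times n are taken as primitive. The last sentence of the theorem extends Theorem A(a) to the logics RL, IRL and CRL of [8], and Theorem A(b) to FL_eco.

## 3. The formulas

Let E_v be the set of edges at v. Put Ω = V ∪ E and Ω_v = {v} ∪ E_v. We use variables g_ω for ω ∈ Ω, variables r_{ω,v} for ω ∈ Ω_v, and variables c_v, d_v for v ∈ V.

**The formula ψ_G.** For U ⊆ Ω_v, let

$$t_{v,U}=1\wedge\bigwedge_{\omega\in U}g_\omega\wedge\bigwedge_{\omega\in\Omega_v\setminus U}r_{\omega,v},\qquad y_v=\bigvee_{U\subseteq\Omega_v}t_{v,U}.$$

Define

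$$\psi_G=\Big(\prod_{v\in V}y_v\Big)\to\Big(\bigwedge_{\omega\in\Omega}g_\omega\ \vee\ \bigvee_{\omega\in\Omega}\ \bigwedge_{v:\,\omega\in\Omega_v}r_{\omega,v}\Big).$$

Informally, each vertex takes or refuses each item offered to it. Then either every item is taken, or some item is refused by all vertices to which it was offered.

**The formula φ_G.** Let δ(α, β) be the formula β → α·(α → β), which says that α divides β. Put

$$D=\prod_{v}d_v,\qquad Y=\prod_v c_v\cdot\prod_{e\in E}g_e,$$

$$h_v=\bigwedge_{U\subseteq E_v}\Big(\prod_{e\in E_v\setminus U}r_{e,v}\ \to\ \delta\big(d_v,\ c_v\prod_{e\in U}g_e\big)\Big).$$

Define

$$\varphi_G=\Big(\prod_{e=\{u,v\}\in E}(r_{e,u}\vee r_{e,v})\cdot\prod_v h_v\Big)\to\delta(D,Y).$$

Informally, if the edges are shared among the vertices so that each d_v divides the share of v, then D divides the total Y.

**Lemma 2.** We have ψ_G ∈ FL and φ_G ∈ FL_e. For graphs of bounded degree, both formulas have length O(n) and cut-free proofs of size 2^{O(n)}.

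*Proof.* The length bound is immediate. We construct the proofs backwards.

For ψ_G, apply the right rule for → and the left rules for fusion and ∨. This leaves one sequent for each choice of sets U_v ⊆ Ω_v, with the formulas t_{v,U_v} as its antecedent. This antecedent derives any variable occurring in it: reduce one factor to that variable, reduce the others to 1, and remove the 1s.

If the U_v cover Ω, we derive all g_ω and hence the first disjunct. Otherwise some ω lies in no U_v. We then derive all r_{ω,v} and hence the second disjunct.

For φ_G, the same rules leave 2^{|E|} sequents with succedent D·(D → Y). Each antecedent consists of all h_v, c_v and g_e, together with one chosen variable r_{e,v} for each edge e. Let U_v be the set of edges e ∈ E_v for which r_{e,v} was not chosen. These sets partition E.

Put z_v = c_v ∏_{e∈U_v} g_e. Using the conjunct of h_v indexed by U_v, we reduce the antecedent to the formulas d_v and d_v → z_v, for v ∈ V. The d_v derive D. The formulas d_v → z_v derive D → Y, since the z_v together contain exactly the factors of Y.

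For bounded degree, both proofs have 2^{O(n)} cases, each of polynomial size. ∎

## 4. The counting lemma

An *allocation* is a map s: Ω → V that fixes each vertex and sends each edge to one of its ends. There are 2^{|E|} allocations. For I ⊆ V, put

W_s(I) = s⁻¹(I).

The map W_s preserves unions, and W_s(I) ∩ V = I.

Call I ⊆ V *small* if |I| ≤ n/3. Singletons are small, and V is not. Let 𝒮 be the family of small sets. From now on, ℐ ranges over 𝒮 and the power sets 𝒫(J) of small sets J.

Let **X** be an algebra and κ: X → X an idempotent map. Write **X**[κ] for the structure on the fixed points of κ in which each operation F of **X** is replaced by κ∘F. This structure need not satisfy the laws of an algebra, but formulas can still be evaluated in it. We call its elements true if they are true in **X**.

**Definition.** A *𝒦-test* for a formula θ consists of

* an algebra **X** with a congruence ∼;
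* a map λ: X → 𝒫(Ω) that is constant on congruence classes;
* idempotent maps κ_{s,ℐ}: X → X, for all s and ℐ;
* a valuation ν_s in **X**[κ_{s,𝒮}] for each s.

These data must satisfy four conditions.

* **(T1)** κ_{s,ℐ}(x) ∼ x for all x.
* **(T2)** For small J, the structure **X**[κ_{s,𝒫(J)}] belongs to 𝒦 and inherits its order and unit from **X**.
* **(T3)** If J is small and κ_{s,𝒫(J)}(x) ≠ κ_{s,𝒮}(x), then λ(x) = W_s(I) for some small I ⊈ J.
* **(T4)** ν_s(p) ∼ ν_t(p) for all allocations s, t and all variables p, and no ν_s(θ) is true.

**Lemma 3.** If θ has a 𝒦-test, then every (𝒦, k)-derivation of θ has at least 2^{w(G)−k} lines.

*Proof.* By (T1), (T4) and induction on the formula χ, the congruence class of ν_s(χ) does not depend on s. Hence neither does the set λ(χ) := λ(ν_s(χ)).

Take a derivation with N lines, and fix a rule and a substitution justifying each line. Let s be an allocation. Since ν_s(θ) is not true, some inference has true premises and an untrue conclusion under ν_s. Let it be the instance of a rule R under a substitution σ. Put

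Λ = {λ(σα) : α is a subformula of R}.

This family has at most k members, and it depends only on the inference. Let J be the union of all small I with W_s(I) ∈ Λ.

We claim that J is not small. Suppose it is. By (T3), the maps κ_{s,𝒫(J)} and κ_{s,𝒮} agree on the entire class of ν_s(σα), for every subformula α of R.

In particular, p ↦ ν_s(σp) sends the variables of R into **X**[κ_{s,𝒫(J)}]. By induction, each subformula α of R takes the value ν_s(σα) in this algebra. For the inductive step, the result of applying the main operation of α in **X** lies in the class of ν_s(σα), by (T1), and the two maps agree on that class. So R is unsound in **X**[κ_{s,𝒫(J)}], contradicting (T2). This proves the claim.

Now add the small sets that make up J one at a time, until their union J′ first has more than n/3 elements. Then n/3 < |J′| ≤ 2n/3, and W_s(J′) is a union of members of Λ.

Over the whole derivation, at most N·2^k sets W are unions of members of the family Λ of a single inference. Fix such a W. The equation W = W_s(J′) forces J′ = W ∩ V. It also determines s(e) for every edge e with exactly one end in J′, because s(e) is that end precisely when e ∈ W. So W arises in the above way from at most 2^{|E|−w(G)} allocations. Therefore

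2^{|E|} ≤ N·2^k·2^{|E|−w(G)}. ∎

## 5. Algebraic tools

In Sections 5–7 we use only the operations ∧, ∨, ·, →, 1. The others are added in Section 8.

**Interior operators.** An *interior operator* is a monotone idempotent map κ with κ(x) ≤ x. Joins of its fixed points are fixed.

If the fixed points form a submonoid, κ is called a *conucleus*. In that case **X**[κ] is an algebra with the inherited order, product and unit. Indeed, for a fixed point z we have z ≤ x iff z ≤ κ(x), and this gives the laws for ∧ and →. Consequently **X**[κ] inherits each of the following properties from **X**: finite, totally ordered, integral, 2-potent, square-increasing, cancellative.

**Congruences.** For a ≤ 1, define

x ∼_a y iff a^j x ≤ y and a^j y ≤ x for some j ≥ 0.

This is an equivalence relation. The two inequalities imply a^j F(x, z) ≤ F(y, z) and a^j F(z, x) ≤ F(z, y) for each F ∈ {∧, ∨, ·, →}. So ∼_a is a congruence.

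**Lemma 4.** For every nonempty finite set Σ there are

* a finite, integral, 2-potent chain **C**₁(Σ);
* a finite, square-increasing, 2-potent chain **C**₂(Σ);
* an integral, cancellative chain **C**₃(Σ).

Each has an element ε and pairwise distinct elements [S], for S ⊆ Σ, such that:

* **(C1)** [∅] = 1, and xy = [S] iff x = [S₁] and y = [S₂] for some disjoint decomposition S = S₁ ⊔ S₂.
* **(C2)** ε[S] is the immediate predecessor of [S].
* **(C3)** If [T] < [S], then [T] < ε^j[S] for every j.

*Proof.* For a vector a of natural numbers, obtain ρ(a) by replacing the first entry that is at least 2, and all later entries, by 2. Thus ρ fixes the 0/1 vectors.

The map ρ is monotone for the lexicographic order. To see this, let a < b first differ at position i. If a has an entry at least 2 at or before position i, then ρ(a) = ρ(b). Otherwise ρ(a) < ρ(b). Directly from the definition we also have

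ρ(ρ(a) + b) = ρ(a + b) and ρ(2a) = ρ(3a).

So M_m = ρ(ℕ^m), with a ⊕ b = ρ(a + b), is a finite, commutative, 2-potent monoid whose operation is lexicographically monotone. If a ⊕ b is a 0/1 vector, then it equals a + b.

Let m = |Σ|, and write 1_S for the characteristic vector of S.

Let **C**₁ be (M_{m+1}, ⊕) and let **C**₃ be (ℕ^{m+1}, +), both in *reverse* lexicographic order. In both, put [S] = (1_S, 0) and ε = (0, …, 0, 1). The unit is the greatest element, so every set {z : xz ≤ y} is nonempty. It has a maximum because the lexicographic order is a well-order. Hence both chains are residuated. Properties (C1)–(C3) follow from the definitions.

For **C**₂, take the pairs (a, −) with a ∈ M_m and the pairs (a, +) with a ∈ {0,1}^m. Order them lexicographically, without reversal, with − < +. Define

(a, i)(b, j) = (a ⊕ b, +) if i = j = + and a + b ∈ {0,1}^m,

and (a, i)(b, j) = (a ⊕ b, −) otherwise. Adjoin an absorbing least element.

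The unit is (0, +). A product of three pairs has sign + exactly when all three signs are + and the vectors sum to a 0/1 vector. This gives associativity. For monotonicity, the only case needing attention is a < b with a ⊕ c = b ⊕ c. This common vector cannot be a 0/1 vector, so both products have sign −. Residuals exist because the chain is finite and its least element is absorbing.

If a ≠ 0, the square and the cube of (a, i) both equal (ρ(2a), −). This element is at least (a, i), because ρ(2a) ≥ a, strictly so when a is a 0/1 vector. All other elements are idempotent. So **C**₂ is 2-potent and square-increasing. Properties (C1)–(C3) hold with [S] = (1_S, +) and ε = (0, −). ∎

We record three consequences.

1. For j ≥ 1, the element ε^j[S] is not of the form [T], by (C2) and (C3).
2. Distinct elements [S] lie in distinct classes of ∼_ε, by (C3).
3. We have

$$[S]\to[S\sqcup T]=[T],\qquad [S]\to\varepsilon[S]=\varepsilon.\tag{1}$$

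For the first equation, z > [T] implies [S]z ≥ [S ⊔ T], and (C1) excludes equality. The second holds because ε is the immediate predecessor of 1.

## 6. A test for φ_G

Let V̂ = {v̂ : v ∈ V} be a new copy of V, and let Σ = Ω ∪ V̂. Let **X** be any of the three chains **C**_i(Σ), with the congruence ∼_ε. Put λ(x) = S if x ∼_ε [S] for some S ⊆ Ω, and λ(x) = ∅ otherwise.

Let 𝒟_s be the family of sets S ⊆ Σ such that, for every vertex v,

v ∈ S and v̂ ∉ S imply W_s({v}) ⊆ S.

This family is closed under unions. Put

𝒟_{s,ℐ} = 𝒟_s ∖ {W_s(I) : I ⊆ V, I ∉ ℐ}.

Let κ_{s,ℐ} send [S] to ε[S] whenever S ∉ 𝒟_{s,ℐ}, and fix every other element. By (C2) and consequence 1, it is an interior operator. It fixes 1.

Condition (T1) is immediate. Condition (T3) holds because the two maps compared there can differ only at elements [W_s(I)] with I ∈ 𝒮 ∖ 𝒫(J).

**Lemma 5.** For small J, the map κ_{s,𝒫(J)} is a conucleus.

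*Proof.* By (C1), it suffices to show that 𝒟_{s,𝒫(J)} is closed under disjoint unions. Let S₁ and S₂ be disjoint members. Their union lies in 𝒟_s. Suppose it equals W_s(I). We must show that I ⊆ J.

Put I_j = S_j ∩ V. Neither S_j meets V̂, so W_s(I_j) ⊆ S_j by the definition of 𝒟_s. The sets W_s(I₁) and W_s(I₂) already cover W_s(I), so disjointness gives S_j = W_s(I_j). Since S_j ∈ 𝒟_{s,𝒫(J)}, we get I_j ⊆ J for both j. ∎

Define ν_s by

g_e ↦ [{e}], c_v ↦ [{v, v̂}], d_v ↦ [{v̂}],

r_{e,v} ↦ ε if s(e) = v, and r_{e,v} ↦ 1 otherwise.

Send all other variables to 1. These values are fixed by κ_{s,𝒮}, and their congruence classes do not depend on s.

**Lemma 6.** ν_s(φ_G) is not true.

*Proof.* Every set S in which v ∈ S implies v̂ ∈ S belongs to 𝒟_{s,𝒮}. So the products D, Y and c_v ∏_{e∈U} g_e are evaluated exactly as in **X**.

Suppose that ν_s(α) = [S] and ν_s(β) = [S ⊔ T]. By (1), we have ν_s(α → β) = κ_{s,𝒮}([T]). Thus α·(α → β) has the value [S ⊔ T] if T ∈ 𝒟_{s,𝒮}, and the value ε[S ⊔ T] otherwise. Applying (1) again gives

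$$\nu_s(\delta(\alpha,\beta))=\begin{cases}1&\text{if }T\in\mathcal D_{s,\mathcal S},\\ \varepsilon&\text{otherwise.}\end{cases}\tag{2}$$

Consider the conjunct of h_v indexed by U. Equation (2) applies to its consequent with T = {v} ∪ U.

* If U contains every edge allocated to v, then T ∈ 𝒟_{s,𝒮}, since {v} is small. The antecedent and the consequent both have the value 1.
* Otherwise the antecedent has a factor ε, and its other factors are at most 1. The consequent has the value ε.

In both cases the conjunct is true. Each r_{e,u} ∨ r_{e,v} has the value 1. Meets and products of true values remain true, because κ_{s,𝒮} is monotone and fixes 1. So the antecedent of φ_G is true.

For δ(D, Y), equation (2) applies with S = V̂ and T = Ω = W_s(V). Since V is not small, the value is ε. Hence ν_s(φ_G) ≤ ε < 1. ∎

## 7. A test for ψ_G

Let **P** be 𝒫(Ω) ordered by reverse inclusion. Its product and meet are union, its join is intersection, its unit is ∅, and S → T = T ∖ S. Put

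**X** = **P** × **C**₁(V).

This algebra is finite, integral and 2-potent. Let ∼ be equality of first coordinates, which is ∼_a for a = (∅, ⊥). Let λ(T, x) = T. Define

$$f_{s,\mathcal I}(T)=\begin{cases}\varepsilon[I]&\text{if }T=W_s(I)\text{ with }I\notin\mathcal I,\\ [s(T)]&\text{otherwise,}\end{cases}$$

$$\kappa_{s,\mathcal I}(T,x)=\big(T,\ x\wedge f_{s,\mathcal I}(T)\big).$$

Here s(T) is the image of T under s. Since s(W_s(I)) = I, the value f_{s,ℐ}(T) is always either [s(T)] or its immediate predecessor. Also f_{s,ℐ}(∅) = 1. Conditions (T1) and (T3) follow directly from the definition.

**Lemma 7.** Every κ_{s,ℐ} is an interior operator. For small J, the map κ_{s,𝒫(J)} is a conucleus.

*Proof.* Write f = f_{s,ℐ}. For the first claim it suffices to show that T ⊊ T′ implies f(T′) ≤ f(T).

* If s(T) = s(T′), then T is not a full preimage under s. So f(T) = [s(T)] ≥ f(T′).
* If s(T) ⊊ s(T′), then [s(T′)] < [s(T)] by integrality and (C1). So f(T′) ≤ ε[s(T)] ≤ f(T) by (C2).

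Now let ℐ = 𝒫(J). It suffices to prove

f(T₁)f(T₂) ≤ f(T₁ ∪ T₂).

Put I_j = s(T_j) and I = I₁ ∪ I₂. By integrality,

f(T₁)f(T₂) ≤ [I₁][I₂] ≤ [I].

This is enough unless T₁ ∪ T₂ = W_s(I) and I ⊈ J. In that case we need the upper bound ε[I].

* If I₁ and I₂ intersect, then [I₁][I₂] ≠ [I] by (C1). So [I₁][I₂] ≤ ε[I] by (C2).
* If they are disjoint, then T_j = W_s(I_j) for both j. Some I_j is not contained in J, and for that j we have f(T_j) = ε[I_j]. This gives the required bound. ∎

Define ν_s by

g_ω ↦ ({ω}, [{s(ω)}]),

r_{ω,v} ↦ (∅, ε[V]) if s(ω) = v, and r_{ω,v} ↦ (∅, 1) otherwise.

Send all other variables to the unit. These values are fixed by κ_{s,𝒮}, since singletons are small. Their first coordinates do not depend on s.

**Lemma 8.** ν_s(ψ_G) is not true.

*Proof.* Fix v and let U = W_s({v}). We have f_{s,𝒮}(T) ≥ [{v}] for all T ⊆ U, and every r-variable in t_{v,U} has the unit as its value. So the value of t_{v,U} has second coordinate at least [{v}]. The value of t_{v,∅} has first coordinate ∅. Hence ν_s(y_v) = (∅, x_v) with x_v ≥ [{v}].

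The map κ_{s,𝒮} fixes every element with first coordinate ∅. So the value of ∏_v y_v has second coordinate at least [V].

The value of ⋀_ω g_ω is a fixed point with first coordinate Ω = W_s(V). Its second coordinate is therefore at most ε[V]. The same bound holds for each ⋀_v r_{ω,v}, because of the conjunct r_{ω,s(ω)}. So it holds for the whole consequent of ψ_G.

Thus the value of the antecedent is not below the value of the consequent. Their residual in **X** is not true, and applying κ_{s,𝒮} can only lower it. ∎

## 8. Constants, exponentials and negation

We now extend the constructions of Sections 6 and 7 to the full language.

**Exponentials and bounds.** Suppose **X** is finite. Its congruence has the form ∼_a with a ≤ 1. Let b be the idempotent at which the powers of a stabilize, so that x ∼ y iff bx = by. Define ! using Z = {⊥, b, 1}.

If x ∼ y and x ≥ b, then y ≥ by = bx ≥ b. So whenever x ∼ y, either !x and !y both equal ⊥, or both belong to {b, 1}. Since b ∼ 1, the relation ∼ remains a congruence.

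In both constructions, every κ_{s,ℐ} fixes ⊥, b, 1 and ⊤. Hence each conuclear image inherits the bounds and the exponential. Interpreting 0 as 1 or as ⊥ now gives tests for the variants in the last sentence of Theorem 1.

**Involution.** Let **A** be a finite algebra with an exponential. Let A′ = {a′ : a ∈ A} be a disjoint copy with the reverse order. Keep the product on A, and put

¬a = a′, ¬a′ = a, a·b′ = b′·a = (a → b)′, 0 = 1′.

Complete these definitions to a structure **A**^♯ in one of two ways.

* *Rotation* [9], for integral **A**. Place A′ below A, and put a′b′ = 1′.
* *Reflection* (due to Meyer; see [5]), for square-increasing **A**. Add new bounds, with the order ⊥\* < A < A′ < ⊤\*. Let ¬ exchange the new bounds, and let ⊥\* be absorbing. Put a′b′ = ⊤\*, and let the product of ⊤\* with any element other than ⊥\* be ⊤\*.

In both cases define x → y = ¬(x·¬y). Interpret ⊥ and ⊤ as the bounds of **A**^♯, and add its least element to Z.

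The product is commutative with unit 1. For triples with exactly one primed factor and no new bound, associativity is the identity a → (b → c) = ab → c. The other new triples give the same constant under both bracketings.

The map ¬ is an order-reversing involution, and inspection of the cases gives xy ≤ 0 iff y ≤ ¬x. Therefore

xz ≤ y ⇔ xz·¬y ≤ 0 ⇔ z ≤ ¬(x·¬y).

So **A**^♯ is an involutive algebra. It contains **A** as a subalgebra for ∧, ∨, ·, →, 1. Both constructions preserve finiteness, total order and 2-potency. Rotation preserves integrality, and reflection preserves being square-increasing.

Extend the data of the test from **X** to **X**^♯ by

a′ ∼ b′ iff a ∼ b, λ(a′) = λ(a), κ(a′) = κ(a)′.

Elements of different parts are inequivalent. The new bounds, if present, form singleton classes, have λ-value ∅, and are fixed by every κ.

Once we specify which part contains each argument, every operation of **X**^♯ is one of the following:

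* a constant fixed by every κ;
* a projection;
* a single operation of **X** applied to the underlying elements, possibly followed by priming.

It follows that ∼ is a congruence of **X**^♯, and that

**X**^♯[κ_{s,𝒫(J)}] = (**X**[κ_{s,𝒫(J)}])^♯.

This gives (T2). Conditions (T1) and (T3) are preserved by the definition of the extension. Condition (T4) is preserved because formulas built from ∧, ∨, ·, →, 1 keep their values.

**The cancellative case.** Adjoin to **C**₃ an absorbing least element 0. Then a → 0 = 0 for a ≠ 0, and 0 → x = 1. Let 0 form a singleton class, have λ-value ∅, and be fixed by every κ. The argument just given applies again, and the algebras in (T2) belong to 𝒦₃.

**Proof of Theorem 1.** Lemmas 7 and 8, with rotation, give a 𝒦₀-test for ψ_G. Lemmas 5 and 6 give three tests for φ_G:

* a 𝒦₁-test, by rotating **C**₁;
* a 𝒦₂-test, by reflecting **C**₂;
* a 𝒦₃-test, by adjoining 0 to **C**₃.

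The variants were treated above. Apply Lemma 3. ∎

## 9. Proofs of Theorems A–C

We use the Margulis–Gabber–Galil expanders [6, §8]. These are explicit 8-regular multigraphs on n = m² vertices in which every set J of at most n/2 vertices has at least c|J| outgoing edges, for an absolute constant c > 0.

Delete loops and merge parallel edges. This gives simple graphs G_n of degree at most 8 with w(G_n) = Ω(n). Put ψ_n = ψ_{G_n} and φ_n = φ_{G_n}.

### Proof of Theorem A

As in [8, 2], a Frege system for L is a finite, strongly complete set of rules, each derivable in the consequence relation of L. Its rules are therefore sound in every algebra of the kind above that validates L.

The class 𝒦₀ validates LLW + (p² → p³). The class 𝒦₁ validates IMTL + (p² → p³). The class 𝒦₂ validates both IUL + (p → p²) and LLC. The class 𝒦₃ validates ΠMTL. So a Frege proof is a (𝒦_i, k)-derivation for the appropriate i and a constant k, and Theorem 1 gives the lower bound.

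In an EF proof, substitute for the extension variables their defining formulas, starting with the last one introduced. The conclusion and the number of lines do not change. Each extension axiom becomes an instance of (p → p) ∧ (p → p). So Theorem 1 applies to EF as well.

The upper bound follows from Lemma 2 and the standard polynomial simulation of sequent calculi by Frege systems. The last assertion of Theorem A follows from the definition of simulation. ∎

### Sequent calculi

The lower bounds also hold for the number of sequents in the usual calculi with cut for the logics in Theorems B and C.

Take a proof of ⇒ θ with N sequents, all of which are used. In every rule, the conclusion has at most one formula occurrence fewer than any premise. So each sequent has at most N formula occurrences.

Replace each sequent by its formula interpretation. Each inference is then simulated by a bounded number of applications of fixed sound rules, together with reordering and rebracketing products of O(N) factors. Promotion also uses the implication ∏!Γ → !∏!Γ, which is derived one factor at a time. All this takes N^{O(1)} lines, regardless of the lengths of the factors. A Frege lower bound of 2^{Ω(n)} lines therefore gives N ≥ 2^{Ω(n)}.

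### Proof of Theorem B

For large ℓ, choose the largest perfect square n with |ψ_n| ≤ ℓ. Then n = Ω(ℓ), and Theorem A(a) and the preceding argument give the lower bounds.

For the upper bound, these calculi admit cut elimination [4]. Every rule other than cut and exchange has at most two premises, each shorter than its conclusion. So a theorem of length ℓ has a cut-free proof tree with 2^{O(ℓ)} such inferences. At most O(ℓ²) exchanges are needed between consecutive ones. The resulting proof and its Frege translation have size 2^{O(ℓ)}. ∎

### Proof of Theorem C

We use Akbar Tabatabai's device of adding an easy disjunct [1]. Fix a vertex v and consider

φ_n ∨ (d_v → d_v·d_v) and φ_n ∨ (d_v → 1).

Both are theorems of FL_e. The first has an FL_ec-proof of size O(n), and the second has an FL_ew-proof of size O(n).

In Section 6, the variable d_v has the value x = [{v̂}]. In **C**₁ we have x² < x, so the first added disjunct is not true under any ν_s. In **C**₂ we have x > 1, so the second added disjunct is not true under any ν_s.

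In a chain, the join of two untrue values is untrue. Hence the 𝒦₁-test for φ_n is also a test for the first formula, and the 𝒦₂-test is a test for the second. Since 𝒦₁ validates LLW and 𝒦₂ validates LLC, Lemma 3 gives both lower bounds. As above, they hold for Frege, EF and the sequent calculus. ∎
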